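\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

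\title{Tensor Rank and Covariants of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allman, Jarvis, Rhodes, and Sumner described the complex $n\times n\times n$ tensors of rank $n$ and multilinear rank $(n,n,n)$ by commutation relations together with the non-vanishing of a covariant of degree $n^2$. We give such a description with an explicit covariant of degree $\frac32n^{4/3}+O(n)$. No invariant can do as well, since every non-constant invariant has degree at least $n^{3/2}$.

We also prove three lower bounds. Both the exponent $4/3$ and the constant $3/2$ are optimal among covariants in $o(n^{1/3}/\log n)$ auxiliary vectors. For covariants in a single auxiliary vector, such as the original one, the least possible degree is exactly $n\lceil\sqrt n\,\rceil$. Finally, every description of these tensors by polynomial equations and inequations needs degree at least a constant times $n\log\log n$.
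\end{abstract}

\section{Introduction}

A square matrix of size $n$ has rank $n$ exactly when one polynomial of degree $n$ does not vanish at it. The corresponding class of three-dimensional arrays is the set $\cD$ of complex $n\times n\times n$ tensors of rank $n$ and multilinear rank $(n,n,n)$. This set is the orbit of the diagonal tensor under changes of basis in the three indices. For $n=2$ it is the complement of the zero set of Cayley's hyperdeterminant. For larger $n$ its closure $V_n$ is a proper subvariety, so a description of $\cD$ needs equations, as well as inequations that remove the boundary $V_n\smallsetminus\cD$.

Allman, Jarvis, Rhodes, and Sumner \cite[Theorem 4.1]{AJRS} gave such a description for every $n$. Their equations are the commutation relations of \cite{Strassen,AR}. These have degree $n+1$, and no non-zero polynomial of smaller degree vanishes on $V_n$ \cite{LM04}. Their inequation is $f_i(P;\bx)\ne0$, where $f_i$ is the Hessian of the determinant of a general combination of the slices of $P$ in the $i$th index. This function is a covariant, depending on one auxiliary vector $\bx$, and has degree $n^2$ in $P$. We ask how far that degree can be lowered.

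\smallskip

One approach is to use invariants, as is done in \cite{AJRS} for $n\le4$. B\"urgisser and Ikenmeyer \cite{BI17} showed that the boundary is always the zero set in $V_n$ of a single invariant, and studied the least degree for which this happens. Every non-constant invariant has degree at least $n\lceil\sqrt n\,\rceil$; see \cite{BI17} and \cite[Theorem 1.1]{AY}. When $n=k^2$, whether an invariant of that degree is non-zero on $\cD$ depends on a signed count of Latin cubes. This three-dimensional analog of the Alon--Tarsi problem was settled by computer for $k=2,4$ in \cite{BI17}, and studied further in \cite{AY,LZX}. Whatever its answer, invariants cannot give a degree below $n^{3/2}$. Other later work describes $\cD$, or open parts of $V_n$, through commuting diagonalizable matrices \cite{Koiran} and commutative algebras \cite{BL,LM17}.

\medskip

Our main result, Theorem \ref{thm:main}, is that covariants do better than any invariant can. We construct a covariant $\Xi$, with eight auxiliary vectors in each index, that can replace $f_i$ in the theorem of \cite{AJRS} and has degree less than
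\[
\tfrac32\,n^{4/3}+\tfrac{11}2\,n .
\]
It is built from anticommuting variables, of which an odd number are attached to each coordinate. This parity is used twice. On $\cD$ it reduces a large signed sum to one determinant, which is easily seen to be non-zero. On the boundary it produces, as a factor, the determinant of a skew-symmetric matrix of odd size.

We then show that this degree is asymptotically optimal for a large class of covariants. Let $\delta_s(n)$ be the least degree of a covariant with at most $s$ auxiliary vectors in each index whose zero set in $V_n$ is the boundary. By Corollary \ref{cor:sharp},
\[
\delta_s(n)=\bigl(\tfrac32+o(1)\bigr)\,n^{4/3}
\qquad\text{whenever}\qquad 8\le s=o\bigl(n^{1/3}/\log n\bigr).
\]
If just one auxiliary vector is allowed in total, as in \cite{AJRS}, we determine the least degree for every $n\ge2$. It is $n\lceil\sqrt n\,\rceil$, by Theorem \ref{thm:one} and Proposition \ref{prop:onelower}, and no hypothesis on Latin cubes is needed.

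With no restriction on $s$ one obtains the least degree $\delta(n)$ of any polynomial that vanishes on the boundary but not on $V_n$. Here our bounds do not match. We prove, for large $n$, that
\[
\tfrac17\,n\log_2\log_2n\ \le\ \delta(n)\ <\ \tfrac32\,n^{4/3}+\tfrac{11}2\,n .
\]
Thus the inequations, unlike the equations, cannot have linear degree. Whether $\delta(n)$ has order $n^{4/3}$ remains open.

\medskip

We fix notation in \S\ref{sec:defs}, and collect the orbit representatives we need in \S\ref{sec:orbits}. The covariants are constructed, and their zero sets determined, in \S\ref{sec:construct}. The matching lower bounds are proved in \S\ref{sec:lower}, and in \S\ref{sec:all} the same method is applied to arbitrary polynomials.

\section{Tensors, covariants, and anticommuting variables}\label{sec:defs}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, and $G=GL(n,\C)^3$. We identify an $n\times n\times n$ tensor $P$ with the trilinear form $P[\bx,\by,\bz]=\sum P_{jlm}x_jy_lz_m$. A triple $g=(g_1,g_2,g_3)$ of $n\times n$ matrices acts on the right by
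\[
(Pg)[\bx,\by,\bz]=P[g_1\bx,g_2\by,g_3\bz].
\]
As in \cite{AJRS}, $P*_i\bv$ is the matrix obtained by contracting the $i$th index with $\bv$, the matrices $P*_i\be_j$ are the \emph{$i$-slices}, and
\[
h_i(P;\bx)=\det(P*_i\bx).
\]
Let $\Diag(w_1,\dots,w_n)$ be the tensor $\sum w_jx_jy_jz_j$, and let $D=D_n=\Diag(1,\dots,1)$. Then $\cD=DG$ \cite[Proposition 2.1]{AJRS}. Its closure $V_n$ is the same in the Zariski and standard topologies.

\begin{definition}
Let $X=(X_1,X_2,X_3)$, where $X_i$ is an $n\times s_i$ matrix of indeterminates. The columns of $X_i$ are the \emph{auxiliary vectors} in the $i$th index. A \emph{covariant} of \emph{degree} $d$ and \emph{weight} $(k_1,k_2,k_3)\in\mathbb Z_{\ge0}^3$ is a polynomial $F(P;X)$, homogeneous of degree $d$ in $P$, such that
\begin{equation}\label{eq:cov}
F(Pg;X)=\det(g_1)^{k_1}\det(g_2)^{k_2}\det(g_3)^{k_3}\,F(P;g_1X_1,g_2X_2,g_3X_3)
\end{equation}
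for all $g\in G$. It is \emph{separating} if, for $P\in V_n$, we have $F(P;X)\ne0$ exactly when $P\in\cD$.
\end{definition}

Here and below, $F(P;X)\neq0$ means that $F(P;X)$ is not the zero polynomial in $X$. This condition depends only on the orbit of $P$. By continuity, \eqref{eq:cov} also holds for singular $g_i$.

For example, $h_3$ has degree $n$ and weight $(1,1,0)$. The covariant of \cite{AJRS} is $f_3=(-1)^{n-1}\det H_\bx(h_3)$, where $H_\bx$ denotes the Hessian matrix. It has degree $n^2$ and weight $(n,n,2)$, and $f_3(D;\bx)=(n-1)(x_1\cdots x_n)^{n-2}$.

We will use classical invariant theory and the Cauchy and Pieri formulas, all of which can be found in \cite{GW}. Let $E$ be the space of column vectors $\C^n$. The polynomials in $P$ form the symmetric algebra of $E\otimes E\otimes E$. Its irreducible $G$-submodules have the form $\mathbb S_{\lambda^1}E\otimes\mathbb S_{\lambda^2}E\otimes\mathbb S_{\lambda^3}E$, for partitions $\lambda^i$ with at most $n$ parts.

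\begin{lemma}\label{lem:module}
Let $\cU$ be an irreducible module of polynomials of degree $d$ in $P$. Suppose its partitions are $\lambda^i=(k_i^n)+\mu^i$, where each $\mu^i$ has at most $s$ parts. Then $\cU$ is spanned by the coefficients, with respect to $X$, of a covariant of degree $d$ and weight $(k_1,k_2,k_3)$ with $s$ auxiliary vectors in each index.
\end{lemma}

\begin{proof}
We have $\mathbb S_{\lambda^i}E=\det^{k_i}\otimes\,\mathbb S_{\mu^i}E$. By the Cauchy formula, the polynomial functions of $s$ vectors in $E$ contain the dual of $\mathbb S_{\mu^i}E$. Choose a basis $F_a(P)$ of $\cU$, and let $F^a(X)$ be the dual basis in the product of these three duals. Then $\sum_aF_a(P)F^a(X)$ is the required covariant.
\end{proof}

The ideal of the boundary is $G$-stable. Taking $s=n$ in the lemma therefore shows that $\delta(n)=\delta_n(n)$.

\medskip

It is convenient to write covariants as Berezin integrals \cite{Berezin}. An \emph{odd vector} is a vector of $n$ anticommuting variables, whose $j$th entry is said to have \emph{level} $j$. Take odd vectors $\alpha_a$, $\beta_b$, $\gamma_c$, numbering $k_1$, $k_2$, $k_3$ respectively, and put $K=k_1+k_2+k_3$. Their $Kn$ entries generate an exterior algebra. For an element $\phi$ of this algebra, $\int\phi$ denotes the coefficient of the product of all the generators. We order the generators by level, and in the same way within each level.

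Substituting $g_1\alpha_a,g_2\beta_b,g_3\gamma_c$ for all the odd vectors multiplies $\int\phi$ by $\prod_i\det(g_i)^{k_i}$. Extend the list of the $\alpha_a$ by the columns of $X_1$, that of the $\beta_b$ by the columns of $X_2$, and that of the $\gamma_c$ by the columns of $X_3$. Then every expression
\begin{equation}\label{eq:span}
\int\prod_{e=1}^dP[\alpha_{a_e},\beta_{b_e},\gamma_{c_e}]
\end{equation}
is a covariant of degree $d$ and weight $(k_1,k_2,k_3)$. A factor with one or three odd arguments is an odd element, so its square is zero.

The next lemma is a variant of the description of highest weight vectors by obstruction designs \cite{BI13}; see also \cite{AY,IMW} for the role of the exterior algebra.

\begin{lemma}\label{lem:span}
Every covariant of degree $d$ and weight $(k_1,k_2,k_3)$ is a linear combination of the expressions \eqref{eq:span}.
\end{lemma}

\begin{proof}
Split the covariant into parts homogeneous in each auxiliary vector, and polarize completely. Evaluate the result at $d$ tensors $\bu_e\otimes\bu_e'\otimes\bu_e''$, whose factors we regard as row vectors. We obtain a multilinear semi-invariant of $G$, and hence a sum of products of three multilinear semi-invariants, one for each index.

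By the first fundamental theorem for $SL(n,\C)$, a semi-invariant for the first index is a combination of products of three kinds of factors. These are determinants of $n$ of the $\bu_e$, determinants of $n$ auxiliary vectors, and pairings of a $\bu_e$ with an auxiliary vector. The product of one determinant of each kind is a determinant of pairings. Since $k_1\ge0$, we may therefore use only pairings and exactly $k_1$ determinants of the first kind.

Let $a_e$ label the determinant in which $\bu_e$ occurs, or the auxiliary vector with which it is paired. Define $b_e$ and $c_e$ similarly. The resulting product is
\[
\pm\int\prod_e(\bu_e\alpha_{a_e})(\bu'_e\beta_{b_e})(\bu''_e\gamma_{c_e}).
\]
Undoing the polarization gives \eqref{eq:span}.
\end{proof}

\section{The commutation relations, and representatives of other orbits}\label{sec:orbits}

The \emph{commutation relations} in the $i$th index are the equations
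\begin{equation}\label{eq:commute}
(P*_i\be_j)\adj(P*_i\bv)(P*_i\be_l)=(P*_i\be_l)\adj(P*_i\bv)(P*_i\be_j),
\end{equation}
for all $j,l\in[n]$ and $\bv\in\C^n$. They hold on $V_n$ for every $i$ \cite[Proposition 3.1]{AJRS}. We need two normal forms for the solutions that lie outside $\cD$. The first is part of \cite[Proposition 3.3]{AJRS}.

\begin{proposition}\label{prop:triangular}
Suppose $P\notin\cD$ satisfies \eqref{eq:commute} for some $i$, and $h_i(P;\bx)\ne0$. Then the orbit of $P$ contains a tensor whose $i$-slices are all upper triangular, with at least one strictly upper triangular.
\end{proposition}

The second rests on the known correspondence between such tensors and commutative algebras \cite{BL,LM17}. We include a proof, since we do not assume $P\in V_n$.

\begin{proposition}\label{prop:socle}
Suppose $P\notin\cD$ satisfies \eqref{eq:commute} for some $i$, and $h_1,h_2,h_3$ are all non-zero at $P$. Then the orbit of $P$ contains a tensor $P'$ with $P'_{n11}=P'_{1n1}=P'_{11n}$, in which every other entry having an index equal to $n$ is zero.
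\end{proposition}

\begin{proof}
We may assume $i=3$. Choose $\bx_0,\by_0,\bz_0$ so that $P*_1\bx_0$, $P*_2\by_0$, and $P*_3\bz_0$ are invertible. The matrices $C_\bz=(P*_3\bz_0)^{-1}(P*_3\bz)$ commute by \eqref{eq:commute}, include the identity, and satisfy
\[
P[\bx,\by,\bz]=P[\bx,C_\bz\by,\bz_0].
\]
Let $A$ be the algebra they generate. Since $P*_2\by_0$ is invertible, the map $\bz\mapsto C_\bz\by_0$ is bijective. An element of $A$ that annihilates $\by_0$ annihilates every $C_\bz\by_0$, and so is zero. Thus $b\mapsto b\by_0$ is a bijection from $A$ to $\C^n$, and $\bz\mapsto C_\bz$ is a bijection from $\C^n$ to $A$.

Put $\ell(b)=P[\bx_0,b\by_0,\bz_0]$. The bilinear form $\ell(bc)$ on $A$ is non-degenerate, because $\ell(bC_\bz)=P[\bx_0,b\by_0,\bz]$. Hence each $\bx$ determines a unique $a_\bx\in A$ with $P[\bx,b\by_0,\bz_0]=\ell(a_\bx b)$ for all $b$. The map $\bx\mapsto a_\bx$ is bijective since $P*_3\bz_0$ is invertible, and
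\[
P[\bx,b\by_0,\bz]=\ell(a_\bx\,b\,C_\bz).
\]
So, for any basis $b_1,\dots,b_n$ of $A$, the tensor $P'_{jlm}=\ell(b_jb_lb_m)$ is in the orbit of $P$.

If $A$ were a product of fields, a basis of orthogonal idempotents would show $P\in\cD$. Therefore some local factor of $A$ is not a field. Let $\mathfrak m$ be the corresponding maximal ideal of $A$. Choose $b_n\ne0$ in the last non-zero power of the maximal ideal of that factor, so that $b_n\in\mathfrak m$ and $b_n\mathfrak m=0$. Extend $b_n$ to a basis $b_2,\dots,b_n$ of $\mathfrak m$, and take $b_1=1$. Then $P'$ has the stated form.
\end{proof}

The simplest tensor of this form is
\[
W_n[\bx,\by,\bz]=x_2y_1z_1+x_1y_2z_1+x_1y_1z_2+\sum_{j=3}^nx_jy_jz_j,
\]
after exchanging the coordinates $2$ and $n$. Let $g_\epsilon$ be the identity matrix with its second row replaced by $\be_1^T+\epsilon\be_2^T$. The tensor
\begin{equation}\label{eq:family}
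P_\epsilon=\Diag(-\epsilon^{-1},\epsilon^{-1},w_3,\dots,w_n)(g_\epsilon,g_\epsilon,g_\epsilon)
\end{equation}
is polynomial in $\epsilon$, and $P_0\in W_nG$ if all $w_j\ne0$. Thus $W_n\in V_n$. Moreover $h_3(W_n;\bz)=-z_1^2z_3\cdots z_n$, while on $\cD$ the function $h_3$ is a product of $n$ independent linear forms. So $W_n$ lies on the boundary. Our lower bounds in \S\ref{sec:many} and \S\ref{sec:all} use only this boundary orbit.

\section{Construction of two covariants, and their zero sets}\label{sec:construct}

\subsection{One auxiliary vector}

Let $k=\lceil\sqrt n\,\rceil$, so that $2\le k\le n$. We work in the third index, with slices $P_1,\dots,P_n$. Let $U=(U_1,\dots,U_n)$ be $k\times k$ matrices of indeterminates, put $U(\bx)=\sum_lx_lU_l$, and define
\[
\Theta(P;U)=\det\Bigl(\sum_{l=1}^nP_l\otimes U_l\Bigr),\qquad
\Gamma(U;\bx)=\det H_\bx\bigl(\det U(\bx)\bigr).
\]
The functions $\Theta$ are the standard determinantal semi-invariants of a tuple of matrices \cite{DW,DZ}. Both $\Theta$ and $\Gamma$ are homogeneous of degree $nk$ in $U$. Replacing each entry of $U$ in $\Gamma$ by the corresponding partial derivative therefore gives a polynomial
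\[
\Phi_3(P;\bx)=\Gamma(\partial_U;\bx)\,\Theta(P;U)
\]
which is free of $U$ and has degree $nk$ in $P$. We define $\Phi_1$ and $\Phi_2$ in the same way from the other slices.

Acting on $P$ by $(g_1,g_2,I)$ multiplies $\Theta$ by $\det(g_1)^k\det(g_2)^k$. Also $\Theta(P(I,I,g_3);U)=\Theta(P;U')$, where $U'_m=\sum_lg_3(m,l)U_l$. The chain rule gives $\sum_lx_l\partial_{U_l}=\sum_m(g_3\bx)_m\partial_{U'_m}$, and hence
\[
\Gamma(\partial_U;\bx)=\det(g_3)^2\,\Gamma(\partial_{U'};g_3\bx).
\]
Thus $\Phi_3$ is a covariant of weight $(k,k,2)$. Finally, if $g_3$ has rows $\mathbf c_1,\dots,\mathbf c_n$ and $\rho=\det(g_1)\det(g_2)$, then
\begin{equation}\label{eq:theta}
\Theta(Dg;U)=\rho^k\prod_{j=1}^n\det U(\mathbf c_j),\qquad
h_3(Dg;\bx)=\rho\prod_{j=1}^n\mathbf c_j\bx .
\end{equation}

\begin{theorem}\label{thm:one}
Fix $i\in\{1,2,3\}$. Then $P\in\cD$ if, and only if, $P$ satisfies \eqref{eq:commute}, $h_i(P;\bx)\ne0$, and $\Phi_i(P;\bx)\ne0$. Moreover, $\Phi_i$ is a separating covariant of degree $n\lceil\sqrt n\,\rceil$.
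\end{theorem}

\begin{proof}
Take $i=3$. We first show that $q(U)=\Gamma(U;\be_1)$ is not zero. When $U_1=I$, it is the Gram determinant of $U_1,\dots,U_n$ for the symmetric bilinear form
\[
\langle A,B\rangle=\tr(A)\tr(B)-\tr(AB)
\]
on $k\times k$ matrices. Since $k\ge2$, this form is non-degenerate, and $\langle I,I\rangle=k^2-k\neq0$. So $I$ is the first member of an orthogonal basis. As $n\le k^2$, the first $n$ members of this basis give $q\ne0$.

Each coefficient of $\det U(\bx)$, as a polynomial in $\bx$, is a linear combination of the values $\det U(\mathbf c)$ with $\mathbf c\in\C^n$. The polynomial $q$ is homogeneous of degree $n$ in these coefficients. By \eqref{eq:theta}, it is therefore a linear combination of polynomials $\Theta(D(I,I,g_3);U)$. If $\Phi_3(D;\bx)$ were zero, then by \eqref{eq:cov} the operator $q(\partial_U)$ would annihilate all of these, and hence $q$ itself. But $q(\partial_U)q>0$ for a non-zero homogeneous real polynomial. Thus $\Phi_3(D;\bx)\ne0$, and all three conditions hold on $\cD$.

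Next suppose $P\notin\cD$ satisfies \eqref{eq:commute} and $h_3(P;\bx)\ne0$. We may assume $P$ has the form in Proposition \ref{prop:triangular}. The matrix $Z$ whose columns are the diagonals of the slices is then singular. Since $\sum P_l\otimes U_l$ is block triangular, $\Theta(P;U)=\Theta(D(I,I,Z);U)$. Hence
\[
\Phi_3(P;\bx)=\det(Z)^2\,\Phi_3(D;Z\bx)=0 .
\]
This proves the first assertion.

It remains to consider $P\in V_n$ with $h_3(P;\bx)=0$. Write $P$ as the limit of a sequence of tensors $Dg$. Moving scalars into $g_1$, we may assume the rows of each $g_3$ are unit vectors, and passing to a subsequence we may assume they converge. The second formula in \eqref{eq:theta} then forces $\rho\to0$. The first gives $\Theta(P;U)=0$, so $\Phi_3(P;\bx)=0$.
\end{proof}

\begin{remark}
Since $D(t^{-1},I,t)=D$ for invertible diagonal $t$, formula \eqref{eq:cov} shows that $\Phi_3(D;\bx)$ is a multiple of $(x_1\cdots x_n)^{k-2}$. Comparing weights, we find that $f_i$ is a non-zero constant times $h_i^{n-k}\Phi_i$ on $V_n$. For $n\le4$, the function $\Phi_i$ is an invariant of weight $(2,2,2)$, like the tangles of \cite[\S5]{AJRS}.
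\end{remark}

\subsection{Auxiliary vectors in all three indices}

Now let $k=2p+1$ be the least odd integer with $k^3\ge n$. Take odd vectors $\alpha_a,\beta_b,\gamma_c$ indexed by $a,b,c\in\{-p,\dots,p\}$. In the three indices take auxiliary vectors $\bx_{\sigma\tau e}$, $\by_{\sigma\tau e}$, $\bz_{\sigma\tau e}$, where $\sigma,\tau\in\{1,-1\}$ and $e\in\{0,1\}$. Define
\begin{align*}
\Omega(P;X)=\sum_{\sigma,\tau,e}\ \sum_{j=1}^p\Bigl(
&P[\alpha_{\sigma(j-e)},\beta_{-\tau j},\bz_{\sigma\tau e}]
+P[\bx_{\sigma\tau e},\beta_{\sigma(j-e)},\gamma_{-\tau j}]\\
&+P[\alpha_{-\tau j},\by_{\sigma\tau e},\gamma_{\sigma(j-e)}]\Bigr).
\end{align*}
This is a quadratic form in the anticommuting variables. Choose any ordered set $S$ of $n$ distinct triples in $\{-p,\dots,p\}^3$, and let
\begin{equation}\label{eq:Psi}
\Psi(P;X)=\int\ \prod_{(a,b,c)\in S}P[\alpha_a,\beta_b,\gamma_c]\ \exp\Omega(P;X).
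\end{equation}
There are $(6p+3)n$ anticommuting variables, of which the cubic factors supply $3n$. So only the term of degree $3pn$ in the exponential contributes, and $\Psi$ is a covariant of degree $(3p+1)n$ and weight $(k,k,k)$. In the terms of \cite{BI13}, it combines part of a cube design with terms like those of the three-dimensional hook design.

\begin{lemma}\label{lem:nonzero}
$\Psi(D;X)\ne0$.
\end{lemma}

\begin{proof}
Let $\bv_j\in\C^{24}$ list the $j$th coordinates of the auxiliary vectors. For $P=D$, each cubic factor in \eqref{eq:Psi} is a sum of $n$ monomials, one in each level. Also $\Omega(D;X)=\sum_j\omega(\bv_j)$, where $\omega(\bv)$ is a fixed quadratic form in $3k$ anticommuting variables with coefficients linear in $\bv$, and the $j$th summand is written in the variables of level $j$.

Since $3k$ is odd, a term contributing to the integral must take at least one cubic monomial from each level. There are $n$ levels and $n$ cubic factors, so it takes exactly one. The cubic monomials anticommute, and therefore
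\[
\Psi(D;X)=\det\bigl(\varphi_{abc}(\bv_j)\bigr)_{(a,b,c)\in S,\ j\in[n]},
\qquad
\varphi_{abc}(\bv)=\int\alpha_a\beta_b\gamma_c\exp\omega(\bv).
\]
In the last integral, and in the rest of this proof, $\alpha_a,\beta_b,\gamma_c$ denote the variables of a single level. Such a determinant is non-zero if the functions $\varphi_{abc}$ are linearly independent. We show that all $k^3$ of them are.

Regard $\omega(\bv)$ as a weighted graph on the $3k$ variables. Then $\varphi_{abc}(\bv)$ is a signed sum of the weights of the perfect matchings of the graph left after deleting $\alpha_a,\beta_b,\gamma_c$. Fix signs $\sigma_1,\sigma_2,\sigma_3$, and set all coordinates of $\bv$ to zero except
\[
z_{\sigma_1\sigma_2e}=\zeta_1^e,\qquad
x_{\sigma_2\sigma_3e}=\zeta_2^e,\qquad
y_{\sigma_3\sigma_1e}=\zeta_3^e\qquad(e=0,1).
\]
The graph is now the disjoint union of the three paths
\begin{gather*}
\alpha_0,\ \beta_{-\sigma_2},\ \alpha_{\sigma_1},\ \beta_{-2\sigma_2},\ \dots,\ \beta_{-p\sigma_2},\ \alpha_{p\sigma_1},\\
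\beta_0,\ \gamma_{-\sigma_3},\ \beta_{\sigma_2},\ \gamma_{-2\sigma_3},\ \dots,\ \gamma_{-p\sigma_3},\ \beta_{p\sigma_2},\\
\gamma_0,\ \alpha_{-\sigma_1},\ \gamma_{\sigma_3},\ \alpha_{-2\sigma_1},\ \dots,\ \alpha_{-p\sigma_1},\ \gamma_{p\sigma_3}.
\end{gather*}
The edges of the $i$th path have weights $\zeta_i,1,\zeta_i,1,\dots$ in turn. Deleting three vertices leaves a graph with a perfect matching exactly when one vertex in an odd position is deleted from each path, and the matching is then unique. Thus
\[
\varphi_{abc}(\bv)=
\begin{cases}
\pm\zeta_1^{|a|}\zeta_2^{|b|}\zeta_3^{|c|}&\text{if }\sigma_1a\ge0,\ \sigma_2b\ge0,\ \sigma_3c\ge0,\\
0&\text{otherwise.}
\end{cases}
\]
These monomials are distinct. So in any linear relation among the $\varphi_{abc}$, the coefficients in the chosen octant vanish. The eight octants cover $\{-p,\dots,p\}^3$, and the relation is trivial.
\end{proof}

\begin{lemma}\label{lem:zero}
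If $P'$ has the form described in Proposition \ref{prop:socle}, then $\Psi(P';X)=0$.
\end{lemma}

\begin{proof}
Number the odd vectors from $1$ to $3k$, and let $\theta_u^j$ be the entry of level $j$ in the $u$th one. Consider the monomials that contain an anticommuting variable of level $n$. In a cubic factor of \eqref{eq:Psi}, such a monomial contains one variable of level $n$ and two of level $1$. In $\Omega(P';X)$, it contains one of level $n$ and one of level $1$.

A term contributing to the integral uses all $3k$ variables of level $n$, and only $3k$ variables of level $1$ are available. Hence it takes every variable of level $n$ from $\exp\Omega$.

Write $\Omega=\Omega_0+\Omega_1$, where $\Omega_0$ collects the monomials containing an anticommuting variable of level $n$. A summand of $\Omega$ whose odd arguments are, in order, the $u$th and $w$th vectors contributes to $\Omega_0$ a multiple of
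\[
\theta_u^n\theta_w^1+\theta_u^1\theta_w^n=\theta_u^n\theta_w^1-\theta_w^n\theta_u^1,
\]
because $P'_{n11}=P'_{1n1}=P'_{11n}$. So $\Omega_0=\sum_{u,w}Q_{uw}\theta_u^n\theta_w^1$ for a skew-symmetric matrix $Q$ of size $3k$. The part of $\exp\Omega_0$ containing all the variables of level $n$ is $\det(Q)\prod_u\theta_u^n\theta_u^1$. This is zero, since $3k$ is odd.
\end{proof}

Choose one auxiliary vector $\bx,\by,\bz$ from each index, and define
\[
\Xi(P;X)=h_1(P;\bx)\,h_2(P;\by)\,h_3(P;\bz)\,\Psi(P;X).
\]
Since $k<n^{1/3}+2$, this covariant has degree
\[
(3p+4)n=\tfrac12(3k+5)n<\tfrac32n^{4/3}+\tfrac{11}2n .
\]

\begin{theorem}\label{thm:main}
A tensor $P$ lies in $\cD$ if, and only if, it satisfies the relations \eqref{eq:commute} for some $i\in\{1,2,3\}$ and $\Xi(P;X)\ne0$.
\end{theorem}

\begin{proof}
On $\cD$ the relations hold, the $h_i$ are non-zero, and $\Psi$ is non-zero by Lemma \ref{lem:nonzero}. Conversely, suppose $P\notin\cD$ satisfies the relations for some $i$. Either some $h_j$ vanishes at $P$, or $\Psi$ does, by Proposition \ref{prop:socle} and Lemma \ref{lem:zero}. In both cases $\Xi(P;X)=0$.
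\end{proof}

Because the relations hold on all of $V_n$, we obtain the upper bounds stated in the introduction.

\begin{corollary}\label{cor:upper}
The covariant $\Xi$ is separating. Hence $\delta(n)\le\delta_8(n)<\frac32n^{4/3}+\frac{11}2n$ for all $n\ge2$.
\end{corollary}

Table \ref{tab:degrees} compares the three covariants.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrrr}
$n$&4&9&27&125&729&15625\\ \hline
$f_i$&4&9&27&125&729&15625\\
$\Phi_i$&2&3&6&12&27&125\\
$\Xi$&7&7&7&10&16&40
\end{tabular}
\caption{Degrees in $P$, divided by $n$.}\label{tab:degrees}
\end{table}

\begin{remark}
Two auxiliary vectors in each index already give the exponent $4/3$. Choose $p$ least with $(p+1)^3\ge n$, take $S\subseteq\{0,\dots,p\}^3$, and keep only $\sigma=\tau=1$ in $\Omega$. The same proofs give $\delta_2(n)\le3n^{4/3}+4n$.
\end{remark}

\section{Lower bounds for the degree of a covariant}\label{sec:lower}

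\subsection{One auxiliary vector}

The pigeonhole argument that bounds the degree of an invariant \cite{AY} extends to this case, and shows that Theorem \ref{thm:one} cannot be improved.

\begin{proposition}\label{prop:onelower}
A separating covariant with only one auxiliary vector has degree at least $n\lceil\sqrt n\,\rceil$.
\end{proposition}

\begin{proof}
Let $F(P;\bx)$ be such a covariant, of degree $d$, with $\bx$ in the third index. Scalar matrices in \eqref{eq:cov} show that $k_1=k_2=d/n$. Call this number $k$.

Suppose $k_3=0$. The identity $D(t^{-1},I,t)=D$ for diagonal $t$ gives $F(D;\bx)=c(x_1\cdots x_n)^k$, with $c\ne0$. Let $g_3$ have every row equal to $\be_1^T$. Then $D(I,I,g_3)$ lies on the boundary, but $F$ takes the value $cx_1^{nk}$ there. This is a contradiction, so $k_3\ge1$.

By Lemma \ref{lem:span}, some expression \eqref{eq:span} is non-zero. In it the odd vector $\gamma_1$ occurs in $n$ factors. Each is of the form $P[\alpha_a,\beta_b,\gamma_1]$ with three odd arguments, so none is repeated. There are only $k^2$ such factors, and thus $k^2\ge n$.
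\end{proof}

\subsection{Several auxiliary vectors}\label{sec:many}

When there are auxiliary vectors in every index, factors with two odd arguments can be repeated freely. A bound must then use the vanishing on the boundary in an essential way.

Fix a covariant $F$ of degree $d$ and weight $(k_1,k_2,k_3)$, with $s$ auxiliary vectors in each index, such that
\begin{equation}\label{eq:hyp}
F(W_n;X)=0,\qquad F(D;X)\ne0 .
\end{equation}
Every separating covariant satisfies \eqref{eq:hyp}. Put
\[
K=k_1+k_2+k_3,\qquad M=k_1k_2k_3,\qquad L=(k_1+s)(k_2+s)(k_3+s)-M .
\]
Some expression \eqref{eq:span} is non-zero, and in it every odd vector occurs exactly $n$ times. At most $M$ of its factors have three odd arguments. Therefore
\begin{equation}\label{eq:count}
nk_i\le d,\qquad nK\le2d+M .
\end{equation}
Our aim is to show that $M$ cannot be much smaller than $n$.

\medskip

For each possible factor $P[\alpha_a,\beta_b,\gamma_c]$ in \eqref{eq:span}, introduce a new variable $t_{abc}$ of the same parity. The even variables are central. The odd ones anticommute with each other and with the entries of the odd vectors. Let $\cS$ be the algebra the $t_{abc}$ generate, graded by total degree. It is a polynomial ring tensored with an exterior algebra.

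There are $M$ variables whose factors have three odd arguments, and $L$ others. Let $\fn$ be the ideal generated by the first $M$. These are odd, so
\begin{equation}\label{eq:nil}
\fn^{M+1}=0 .
\end{equation}
The number of monomials of degree at most $d$ that are not in $\fn^l$ is at most
\[
B(l)=(d+1)^L\sum_{i<l}\binom Mi .
\]

Up to non-zero constants, every non-zero expression \eqref{eq:span} is the coefficient of a monomial of degree $d$ in $\int\exp\bigl(\sum t_{abc}P[\alpha_a,\beta_b,\gamma_c]\bigr)$. By Lemma \ref{lem:span}, $F$ is obtained by applying to this series a linear functional on $\cS$ that vanishes outside degree $d$.

For a diagonal tensor the series factors over the levels. Let $\bv_j\in\C^{3s}$ be the $j$th row of $(X_1,X_2,X_3)$. Writing superscripts for coordinates, put
\[
A_j=\sum_{a,b,c}t_{abc}\,\alpha_a^j\beta_b^j\gamma_c^j .
\]
Let $R_m(\bv_j)\in\cS$ be the coefficient in $A_j^m/m!$ of the product of the $K$ anticommuting variables of level $j$, with coefficients written on the left. The function $R_m$ does not depend on $j$. Its values have degree $m$ and the parity of $K$, so any two of them commute up to sign. A monomial of degree $m$ outside $\fn$ accompanies at most $2m$ variables of level $j$. Hence
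\begin{equation}\label{eq:low}
R_m(\bv)\in\fn\qquad\text{if }2m<K .
\end{equation}
The $A_j$ are even, so $\exp\sum w_jA_j=\prod\exp w_jA_j$. Moving all coefficients to the left introduces the fixed sign $(-1)^{K\binom n2}$, which we absorb into the functional. We obtain a linear functional $\Lambda^F$ on $\cS$, vanishing outside degree $d$, with
\begin{equation}\label{eq:factor}
F(\Diag(w_1,\dots,w_n);X)=\sum_{m_1,\dots,m_n}w_1^{m_1}\cdots w_n^{m_n}\,
\Lambda^F\bigl(R_{m_1}(\bv_1)\cdots R_{m_n}(\bv_n)\bigr).
\end{equation}

Let $\cR$ be the span of all the $R_m(\bv)$. Let $\cR^j$ be the span of products of $j$ elements of $\cR$, with $\cR^0=\C$. Let $\cT$ be the span of the even elements
\[
T_m(\bv)=\sum_{a=0}^{2m}(-1)^aR_a(\bv)R_{2m-a}(\bv),\qquad 2m\ge K,\quad\bv\in\C^{3s}.
\]

\begin{definition}
A linear functional $\Lambda$ on $\cS$ that vanishes in degrees greater than $d$ is \emph{$N$-admissible} if $\Lambda(\cR^N)\ne0$ and, in case $N\ge2$, $\Lambda(\cT\cR^{N-2})=0$.
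\end{definition}

For $u\in\cS$, write $\Lambda_u(y)=\Lambda(uy)$. If $\Lambda$ is $N$-admissible, $u\in\cR^j$, and $\Lambda(u\cR^{N-j})\ne0$, then $\Lambda_u$ is $(N-j)$-admissible.

\begin{lemma}\label{lem:admissible}
The functional $\Lambda^F$ is $n$-admissible.
\end{lemma}

\begin{proof}
Since $F(D;X)\ne0$, equation \eqref{eq:factor} gives $\Lambda^F(\cR^n)\ne0$.

Evaluate $F$ at the tensor $P_\epsilon$ of \eqref{eq:family}, with auxiliary rows $\bv,\mathbf 0,\bv_3,\dots,\bv_n$. The matrix $g_\epsilon$ has determinant $\epsilon$, and sends these rows to $\bv,\bv,\bv_3,\dots,\bv_n$. By \eqref{eq:cov} and \eqref{eq:factor}, the value is
\[
\sum_{m_1,\dots,m_n}(-1)^{m_1}\epsilon^{K-m_1-m_2}\,w_3^{m_3}\cdots w_n^{m_n}\,
\Lambda^F\Bigl(R_{m_1}(\bv)R_{m_2}(\bv)\prod_{j=3}^nR_{m_j}(\bv_j)\Bigr).
\]
This is a polynomial in $\epsilon$ and the $w_j$, and it vanishes at $\epsilon=0$ by \eqref{eq:hyp}. So for $2m\ge K$ the coefficient of $\epsilon^{K-2m}w_3^{m_3}\cdots w_n^{m_n}$ is zero. That coefficient is $\Lambda^F\bigl(T_m(\bv)\prod_{j\ge3}R_{m_j}(\bv_j)\bigr)$.
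\end{proof}

The next lemma is the main step. It lowers $N$ at the cost of multiplying by an element of a power of $\fn$, which by \eqref{eq:nil} cannot be done too often. Its use of a most unbalanced multidegree is borrowed from the Gordon filtration of Feigin and Stoyanovsky \cite{FS}.

\begin{lemma}\label{lem:step}
Let $\Lambda$ be $N$-admissible. Let $1\le j\le N$ and $l\ge1$ satisfy $\binom Nj>B(l)$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Lambda_u$ is $(N-1)$-admissible for some $u\in\cR\cap\fn$;
\item[(ii)] $\Lambda_u$ is $(N-j)$-admissible for some $u\in\cR^j\cap\fn^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose elements $r_i=R_{m_i}(\bv_i)$, $i\in[N]$, with $\Lambda(r_1\cdots r_N)\ne0$ and with $\sum m_i^2$ as large as possible. The maximum exists because $\sum m_i\le d$. If $2m_i<K$ for some $i$, then (i) holds with $u=r_i$, by \eqref{eq:low}. So assume $2m_i\ge K$ for all $i$.

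For $I\subseteq[N]$, let $r_I$ be the product of the $r_i$ with $i\in I$, in increasing order, and let $\nu(I)=\sum_{i\in I}m_i^2$. We claim that if $I\ne J$ are $j$-element subsets with $\nu(I)\ge\nu(J)$, then
\begin{equation}\label{eq:triangular}
\Lambda(r_I\,r_{[N]\smallsetminus J})=0 .
\end{equation}
To see this, pick $i\in I\smallsetminus J$. The product in \eqref{eq:triangular} is $\pm r_i^2y$, where $y$ is the product of its other $N-2$ factors. The sum of the squared degrees of all $N$ factors is $\nu(I)+\nu([N])-\nu(J)$, which is at least $\nu([N])$. Replacing $r_i^2$ by $R_a(\bv_i)R_{2m_i-a}(\bv_i)$ with $a\ne m_i$ increases this sum strictly, so by maximality $\Lambda$ vanishes on the resulting product. Admissibility now gives
\[
0=\Lambda\bigl(T_{m_i}(\bv_i)\,y\bigr)=(-1)^{m_i}\Lambda(r_i^2y),
\]
proving the claim.

Order the $j$-element subsets by $\nu$. By \eqref{eq:triangular}, the matrix $\bigl(\Lambda(r_Ir_{[N]\smallsetminus J})\bigr)_{I,J}$ is triangular. Its diagonal entries are $\pm\Lambda(r_1\cdots r_N)$, so it is non-singular. The $r_I$ have degree at most $d$, and there are more than $B(l)$ of them. Hence some non-trivial linear combination $u$ of them lies in $\fn^l$. By non-singularity, $\Lambda(u\,r_{[N]\smallsetminus J})\ne0$ for some $J$, and (ii) holds.
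\end{proof}

We first record a rough consequence that is valid for all $n$ and $s$.

\begin{proposition}\label{prop:crude}
A covariant satisfying \eqref{eq:hyp} has
\[
n\le2M+L\log_2(d+1)+\log_2(n+1).
\]
\end{proposition}

\begin{proof}
Suppose not. Then $n>M$, and for $n-M\le N\le n$ we have
\[
\binom N{\lceil N/2\rceil}\ge\frac{2^{n-M}}{n+1}>2^M(d+1)^L=B(M+1).
\]
So Lemma \ref{lem:step} applies with $l=M+1$. Alternative (ii) is impossible by \eqref{eq:nil}. Starting from $\Lambda^F$ and applying (i) $M+1$ times gives a non-zero functional $\Lambda^F_u$ with $u\in\fn^{M+1}$, again contradicting \eqref{eq:nil}.
\end{proof}

The sharp constant comes from taking $j$ to be a small fraction of $n$.

\begin{theorem}\label{thm:lower}
Let $s=o(n^{1/3}/\log n)$. Then every covariant with at most $s$ auxiliary vectors in each index that satisfies \eqref{eq:hyp} has degree at least $(\frac32-o(1))n^{4/3}$.
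\end{theorem}

\begin{proof}
We may assume $d\le\frac32n^{4/3}$. By \eqref{eq:count}, each $k_i\le\frac32n^{1/3}$. Therefore $M<4n$, $L=o(n/\log n)$, and $(d+1)^L=e^{o(n)}$.

Fix $\varepsilon\in(0,1)$. We claim that $M\ge(1-\varepsilon)^2n$ for large $n$. Suppose otherwise. Choose $\eta\in(0,\varepsilon)$, independent of $n$, so small that
\begin{equation}\label{eq:eta}
\frac\varepsilon\eta>\Bigl(\frac e{(1-\varepsilon)\eta}\Bigr)^{1-\varepsilon}.
\end{equation}
Put $j=\lceil\eta n\rceil$ and $l=\lceil(1-\varepsilon)j\rceil$. For $N\ge\varepsilon n$,
\[
\binom Nj\ge\Bigl(\frac{\varepsilon n}j\Bigr)^j=e^{o(n)}\Bigl(\frac\varepsilon\eta\Bigr)^{\eta n}.
\]
On the other hand, since $M\le n$,
\[
B(l)\le(d+1)^L\Bigl(\frac{en}l\Bigr)^l=e^{o(n)}\Bigl(\frac e{(1-\varepsilon)\eta}\Bigr)^{(1-\varepsilon)\eta n}.
\]
By \eqref{eq:eta}, once $n$ is large, Lemma \ref{lem:step} applies for every $N\ge\varepsilon n$.

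Start from $\Lambda^F$ and $N=n$, and apply the lemma until $N<\varepsilon n$. A step that lowers $N$ by $a$ multiplies by an element of $\fn^b$ with $b\ge(1-\varepsilon)a$. In total $N$ is lowered by more than $(1-\varepsilon)n$. We end with a non-zero functional $\Lambda^F_u$, where $u\in\fn^b$ for some $b>(1-\varepsilon)^2n>M$. This contradicts \eqref{eq:nil} and proves the claim.

Finally, $K\ge3M^{1/3}$ by the inequality of arithmetic and geometric means. So \eqref{eq:count} gives
\[
d\ge\tfrac12(nK-M)\ge\tfrac32(1-\varepsilon)^{2/3}n^{4/3}-2n .
\]
As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

Together with Corollary \ref{cor:upper}, this determines the least degree asymptotically.

\begin{corollary}\label{cor:sharp}
If $8\le s=o(n^{1/3}/\log n)$, then $\delta_s(n)=(\frac32+o(1))n^{4/3}$.
\end{corollary}

\section{Application to arbitrary polynomial descriptions}\label{sec:all}

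A general module of polynomials may need nearly $n$ auxiliary vectors, and Proposition \ref{prop:crude} then says nothing. We can still use it after passing to much smaller tensors. The reduction is a linear analog of the Erd\H os--Szekeres theorem on monotone subsequences.

Arrange the factors of $E^{\otimes rq}$ in $r$ rows and $q$ columns. For $I\subseteq[q]$, a \emph{row projector on $I$} is the symmetrizer or the antisymmetrizer of the factors that lie in one row and in the columns of $I$.

\begin{lemma}\label{lem:ramsey}
Let $0\ne c\in E^{\otimes rq}$, with $q\ge N^{2^r}$. Then there are an $N$-element set $I\subseteq[q]$ and row projectors $\pi_1,\dots,\pi_r$ on $I$, one for each row, such that $\pi_1\cdots\pi_rc\ne0$.
\end{lemma}

\begin{proof}
A partition of an integer at least $a^2$ has a row or column of length at least $a$. By the branching rule, any non-zero representation of a symmetric group on at least $a^2$ letters therefore contains a trivial or sign representation of the subgroup on $a$ given letters. Apply this to the representation generated by a vector $c'\neq0$. We obtain a permutation $\sigma$ and a symmetrizer or antisymmetrizer $\pi$ on $a$ letters with $\pi\sigma c'\ne0$. Then $\sigma^{-1}\pi\sigma$ is a projector of the same kind on $a$ letters, and it does not annihilate $c'$.

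Use this on the rows in turn. We get sets $I_1\supseteq\dots\supseteq I_r$ with $|I_l|=N^{2^{r-l}}$, and a projector $\pi'_l$ on $I_l$ in row $l$, such that $\pi'_r\cdots\pi'_1c\ne0$. Let $I=I_r$, and let $\pi_l$ be the projector on $I$ in row $l$ of the same kind as $\pi_l'$. Then $\pi'_l=\pi'_l\pi_l$, and projectors in different rows commute. So $\pi_1\cdots\pi_rc\ne0$.
\end{proof}

\begin{theorem}\label{thm:all}
For sufficiently large $n$, a polynomial that vanishes on the orbit of $W_n$, but not on all of $V_n$, has degree at least $\frac17n\log_2\log_2n$. In particular, $\delta(n)\ge\frac17n\log_2\log_2n$.
\end{theorem}

\begin{proof}
Let $F$ be such a polynomial, of degree $\kappa n$. For tensors $u_j=\mathbf a_j\otimes\mathbf b_j\otimes\mathbf c_j$, expand
\[
F(u_1+\dots+u_n)=\sum_\bm F_\bm(u_1,\dots,u_n),
\]
where $F_\bm$ has degree $m_j$ in $u_j$. Fix $\bm$ such that $F_\bm$ is a non-zero function of the vectors $\mathbf a_j,\mathbf b_j,\mathbf c_j$. Every tensor of rank less than $n$ is of the form $W_ng$ for a triple $g$ of possibly singular matrices, so $F$ vanishes on it. Hence all $m_j\ge1$. At least half of the $m_j$ are at most $2\kappa$, so some value $m\le2\kappa$ occurs $q\ge n/(4\kappa)$ times.

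Put $N=(4m)^4$. We will show that $q<N^{8^m}$. This gives
\[
n<4\kappa\,(8\kappa)^{4\cdot64^\kappa},
\]
and hence $\kappa\ge(\frac16-o(1))\log_2\log_2n$, as required.

\smallskip

Suppose instead that $q\ge N^{8^m}$. As a function of a $u_j$ with $m_j=m$, the polynomial $F_\bm$ is an element of $S^mE\otimes S^mE\otimes S^mE\subseteq E^{\otimes3m}$. Giving general values to the $u_j$ with $m_j\neq m$, we obtain a non-zero element of $E^{\otimes3mq}$, with $3m$ rows and $q$ columns. Apply Lemma \ref{lem:ramsey}, renumber so that $I=[N]$, and put $\pi=\pi_1\cdots\pi_{3m}$. Since $\pi$ acts only on the first $N$ columns, we can fix values of all $u_j$ with $j>N$ for which $\pi F_\bm\ne0$.

Let $F'(P)$ be the coefficient of $w^{mN}\prod_{j>N}w_j^{m_j}$ in
\[
F\Bigl(wP+\sum_{j>N}w_ju_j\Bigr).
\]
Then $F'$ is homogeneous of degree $mN$. Write $F'_{(m^N)}$ for the part of $F'(u_1+\dots+u_N)$ of degree $m$ in each $u_j$. By our choices, $\pi F'_{(m^N)}\ne0$.

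Regard $W_N$ and $D_N$ as $n\times n\times n$ tensors by adding zeros. The sum of a tensor in $W_NG$ and $n-N$ tensors of rank at most one has the form $W_ng$, with $g$ possibly singular. So $F'$ belongs to the $G$-module of polynomials of degree $mN$ that vanish on $W_NG$. The map $F''\mapsto\pi F''_{(m^N)}$ is $G$-equivariant and non-zero on this module. It is therefore injective on some irreducible submodule $\cU$.

Let $\lambda^1,\lambda^2,\lambda^3$ be the partitions of $\cU$. Each $\mathbb S_{\lambda^i}E$ occurs in $(S^mE)^{\otimes N}$, so $\lambda^i$ has at most $N$ parts. Because $\cU$ embeds in the image of $\pi$, each also occurs in
\[
\bigl({\textstyle\bigwedge^N}E\bigr)^{\otimes k_i}\otimes(S^NE)^{\otimes(m-k_i)}
\]
for some $0\le k_i\le m$. By the Pieri formulas, $\lambda^i=(k_i^N)+\mu^i$, where $\mu^i$ has at most $m$ parts.

Restrict the polynomials in $\cU$ to the $N\times N\times N$ tensors. By functoriality of the $\mathbb S_\lambda$, the result is an irreducible $GL(N,\C)^3$-module with the same partitions. It vanishes at $W_N$. It does not vanish at $D_N$, for otherwise $\cU$ would vanish on all tensors of rank at most $N$, and the map above would be zero on $\cU$. Lemma \ref{lem:module} now gives a covariant of $N\times N\times N$ tensors that satisfies \eqref{eq:hyp}, with degree $mN$, $s=m$, and all $k_i\le m$. It has $M\le m^3$ and $L\le7m^3$. Proposition \ref{prop:crude} yields
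\[
256m^4=N\le10m^3\log_2(256m^5+1)\le10m^3(9+5\log_2m)\le90m^4,
\]
a contradiction.
\end{proof}

\begin{corollary}
For sufficiently large $n$, every description of $\cD$ as a finite boolean combination of polynomial equations involves a polynomial of degree at least $\frac17n\log_2\log_2n$.
\end{corollary}

\begin{proof}
Choose general points of the irreducible sets $\cD$ and $W_nG$. Some polynomial in the description must vanish at exactly one of them. Since $W_nG\subseteq V_n$, that polynomial vanishes on $W_nG$ but not on $V_n$, and Theorem \ref{thm:all} applies.
\end{proof}

The restriction on $s$ in Theorem \ref{thm:lower} enters only through the estimate $(d+1)^L=e^{o(n)}$. Once $s$ has order $n^{1/3}$, the number $L$ has order at least $n$, and that estimate fails. We do not know whether a covariant with so many auxiliary vectors can have degree asymptotically smaller than that of $\Xi$.

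\end{document}
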